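\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tthm}{Theorem}
\newtheorem*{kthm}{Theorem (Kuroda)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title{Tame automorphisms fixing a coordinate in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R10; Secondary 13F20, 13N15}
\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero, and $A=k[x_1,x_2,x_3]$. We write $\T$ for the subgroup of $\Aut(A/k)$ generated by the affine and the elementary automorphisms. Its elements are called \emph{tame}, and all other automorphisms \emph{wild}. A triple $(x,y,z)$ with $k[x,y,z]=A$ is a \emph{system}, and its members are \emph{coordinates}. A system is tame if it is the image of $(x_1,x_2,x_3)$ under an element of $\T$. A coordinate is tame if it is a member of a tame system, and wild otherwise. Wild automorphisms exist by Shestakov--Umirbaev \cite{SU}, and wild coordinates by Umirbaev--Yu \cite{UY}.

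Kuroda \cite{K} measured the wildness of a coordinate $f$ by the \emph{tame intersection}
$$
H(f)=\Aut(A/k[f])\cap\T .
$$
He calls $f$ \emph{totally wild} if $H(f)$ is trivial, and \emph{quasi-totally wild} if $H(f)$ is finite. He calls $f$ \emph{exponentially wild} if $\exp D$ is wild for every locally nilpotent derivation $D\ne0$ with $D(f)=0$. He classified the analogous groups in two variables over a domain containing $\mathbf Z$. In three variables he computed $H(f)$ for the following family.

For $\theta(z)\in k[z]$ of degree $n\ge1$, consider the coordinate
$$
f_\theta=x_1+\frac{\theta(x_2)-\theta\bigl(x_2+x_3(x_1x_3+\theta(x_2))\bigr)}{x_3}.
$$
Write $\theta=\sum_iu_i(z-\kappa)^i$, where $\kappa\in k$ is chosen so that $u_{n-1}=0$. Let $e$ be the greatest common divisor of the numbers $2i-1$ with $i\ge1$ and $u_i\ne0$. We denote by $\mu_m(k)$ the group of $m$-th roots of unity in $k$.

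\begin{kthm}[{\cite[Chapter 6]{K}}]
If $n\ge9$ and $n\ne10,12$, then $H(f_\theta)\cong\mu_e(k)$.
\end{kthm}

This range excludes $\theta=z^2$, for which $f_\theta$ is the first component of Nagata's automorphism. Even the finiteness of $H(f_{z^2})$ was left open. The Conclusion of \cite{K} also asks about the components of $\exp D$ when $D$ has rank three (Problem 5), and for criteria for the three kinds of wildness (Problem 6). It asks further whether every wild automorphism has a quasi-totally wild component (Question 7), and whether exponentially wild coordinates are quasi-totally wild (Question 8). We know of no later answer in the literature.

Our main result describes $H(f)$ for every wild coordinate.

\begin{tthm}\label{thm:main}
Let $f$ be a wild coordinate of $A$.

\noindent{\rm(i)} $H(f)$ is infinite if and only if $f\in k[z,\,a(z)x+b(y,z)]$ for some tame system $(x,y,z)$ and some polynomials $a\ne0$ and $b$.

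\noindent{\rm(ii)} If $H(f)$ is finite, then it is isomorphic to a subgroup of $k^\times$, and hence is cyclic. Every finite subgroup of $k^\times$ occurs.

\noindent{\rm(iii)} If $H(f)$ is infinite, then the data in {\rm(i)} can be chosen so that
$$
H(f)=\{\exp(p(z)D)\mid p\in k[z]\}\rtimes C,\qquad
D=a\frac{\partial}{\partial y}-\frac{\partial b}{\partial y}\frac{\partial}{\partial x},
$$
where $C$ is isomorphic to a finite subgroup of $k^\times$.
\end{tthm}

In particular, Question 8 has an affirmative answer. The next theorem extends Kuroda's theorem to the largest possible range, since $f_\theta$ is tame for $n=1$.

\begin{tthm}\label{thm:nagata}
For all $n\ge2$ and $m\ge1$, the coordinate $f=f_\theta(x_1,x_2,x_3^m)$ satisfies $H(f)\cong\mu_{me}(k)$. In particular, the tame intersection of the first component of Nagata's automorphism is isomorphic to $\mu_3(k)$.
\end{tthm}

A locally nilpotent derivation has \emph{rank three} if it kills no coordinate. It is shown in \cite[Chapter 7]{K} that $\exp D$ is wild for certain families of such derivations. The following theorem answers Question 7, and settles Problem 5 for quasi-total and exponential wildness.

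\begin{tthm}\label{thm:comp}
{\rm(i)} If $\phi\in\Aut(A/k)$ is wild, then some $\phi(x_i)$ is quasi-totally wild.

\noindent{\rm(ii)} If $D$ is a locally nilpotent derivation of rank three, then $(\exp D)(p)$ is quasi-totally wild for every tame coordinate $p$.
\end{tthm}

All three theorems rest on a canonical degree function. A \emph{tame degree} $d$ is the weighted degree given by a tame system and nonnegative weights, not all zero. Let $|d|$ be the sum of the weights.

\begin{tthm}\label{thm:can}
For every wild coordinate $f$, the ratio $d(f)/|d|$ attains its minimum at a tame degree $d_f$ which is unique up to a scalar. Hence $H(f)$ preserves $d_f$. If some weight of $d_f$ is zero, then $d_f$ is given, up to a scalar, by a tame system $(x,y,z)$ and weights $(n,1,0)$ with $n\ge2$, for which the initial form of $f$ is
$$
\sum_{i=0}^{l}g_i(z)x^iy^{n(l-i)},\qquad \deg g_i=j+bi,\qquad j,b,l\ge1 .
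$$
\end{tthm}

We do not use the Shestakov--Umirbaev theory, on which Kuroda's theorem depends (see \cite{K2,K3} for its later forms). The space of tame degrees with positive weights is due to Lamy--Przytycki \cite{LP}, who used it to linearize the finite subgroups of $\T$ and to prove the Tits alternative \cite{LP2}. Minimizing degrees is the idea behind the tamely reduced polynomials of \cite[Chapter 2]{K}. Our ratio is modelled on the reciprocal of a log canonical threshold. Lemma \ref{lem:local} was suggested by the Koll\'ar--Shokurov connectedness theorem \cite{KM} and by Kempf's theory of instability \cite{Kempf}. The use of a well-ordered set of thresholds follows the pattern of the Sarkisov program \cite{Corti}.

The paper is organized as follows. Section \ref{s:deg} contains preliminaries. In Section \ref{s:red} we show, for any polynomial, that a local minimum of the ratio is a global one. Section \ref{s:coord} studies initial forms of coordinates and proves Theorem \ref{thm:can}. Theorem \ref{thm:main} is proved in Section \ref{s:main}, and Theorems \ref{thm:nagata} and \ref{thm:comp} in Section \ref{s:app}.

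\section{Weighted degrees}\label{s:deg}

In Section \ref{s:red} we also need the polynomial ring in two variables. The definitions below apply to it as well, and all of its systems are tame by Jung's theorem \cite{Jung}.

For a system $\sigma$ and a real vector $w$, let $\deg_{\sigma,w}$ be the degree in which the members of $\sigma$ have the weights $w_i$. Let $p^w$ be the initial form of $p$, that is, its part of highest degree. Put $|w|=\sum_iw_i$.

We recall from \cite[Chapter 1, \S1]{K} that the degrees of the members of any other system $\sigma'$ add up to at least $|w|$. Equality holds exactly when their initial forms are algebraically independent. In that case these initial forms constitute a system, and $d=\deg_{\sigma,w}$ is a weighted degree for $\sigma'$ too. We then say that $\sigma'$ is \emph{adapted} to $d$. Thus $|d|:=|w|$ depends only on $d$, and
\begin{equation}\label{eq:adapt}
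\sigma'\text{ is adapted to }d\iff d(\pi(\sigma'))\le|d|,
\end{equation}
where $\pi(\sigma')$ is the product of the members of $\sigma'$. Let $E_\sigma$ be the set of all $\deg_{\sigma,w}$ with $w\ge0$ and $w\ne0$.

\begin{lem}\label{lem:adapt}
Every system adapted to a tame degree is tame.
\end{lem}
\begin{proof}
Let $d=\deg_{\sigma,w}$ with $\sigma$ tame, and let $\sigma'$ be adapted to $d$. The graded ring of $d$ determines the weights up to order. So we may assume that the substitution $\sigma\mapsto\sigma'$ preserves $d$. It induces an automorphism of the subring $A_0$ generated by the members of weight zero. It transforms the members of each positive weight by an invertible matrix over $A_0$, and adds polynomials in members of smaller weight. If $A_0$ has two variables, then the matrix has size one. Hence the substitution is tame, by Jung's theorem and the Euclidean algorithm.
\end{proof}

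An automorphism is \emph{triangular} in $(x,y,z)$ if it preserves $k[z]$ and $k[y,z]$. A derivation is triangular if it maps $z,y,x$ into $k,k[z],k[y,z]$, respectively. The unipotent triangular automorphisms are the exponentials of the triangular derivations. Moreover, a locally nilpotent $D$ is triangular if $\exp D$ is, and the fixed ring of $\exp D$ is $\ker D$. See \cite[Chapter 3, \S1 and Chapter 4, \S4]{K}.

\begin{lem}\label{lem:lin}
Let $d$ be a tame degree with positive weights. A finite group preserving $d$ is linear in some tame system. A derivation which does not increase $d$ is linear in some tame system if it is semisimple, and is triangular in some tame system if it is locally nilpotent.
\end{lem}
\begin{proof}
For $s>0$, the space $V_s=\{p\mid d(p)\le s\}$ has finite dimension. Let $V_s'$ be its intersection with the subalgebra generated by the elements of degree less than $s$. Any lifts of bases of the nonzero spaces $V_s/V_s'$ form an adapted system, which is tame by Lemma \ref{lem:adapt}. In the first two cases, take the lifts in stable complements of $V_s'$. In the last case, take bases in which the derivation is strictly triangular.
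\end{proof}

\section{Reduction of a polynomial}\label{s:red}

\subsection{Main result}
Fix a polynomial $f\ne0$ in two or three variables, and put $F(d)=F_f(d)=d(f)/|d|$. A \emph{chain} is a finite sequence of tame degrees in which any two consecutive terms lie in a common $E_\sigma$.

\begin{thm}\label{thm:red}
$F$ attains a minimum on the set of tame degrees. If $F(d)\le F(d')=c$, then there is a chain from $d$ to $d'$ on which $F\le c$. If $F(d)<c$, then the chain can be chosen so that $F<c$ at all terms but the last.
\end{thm}

We call a tame degree at which $F$ is minimal a \emph{minimizer} of $f$.

Let $d=\deg_{\rho,w}$ be a tame degree with $F(d)=c$. Grade $A$ by $\rho$ and $w$, and put $g=f^w$. A \emph{direction} of a system $\sigma$ of homogeneous elements is a function $\xi=\deg_{\sigma,\lambda}$, where $\lambda$ is a real vector with $\lambda_i\ge0$ whenever the $i$-th member has weight zero. We put
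$$
h(\xi)=\xi(g)-c|\xi|,
$$
and call $\xi$ \emph{negative} if $h(\xi)<0$. We may add to $\lambda$ a multiple of the weight vector of $\sigma$, or multiply $\lambda$ by a positive number. Neither operation changes the sign of $h(\xi)$ or, by \eqref{eq:adapt}, the homogeneous systems of which $\xi$ is a direction. We identify directions related in this way.

Let $\sigma$ be adapted to $d$, let $\sigma^w$ be the system of its initial forms, and let $\xi=\deg_{\sigma^w,\lambda}$ be a direction. Define $d_\epsilon\in E_\sigma$ by adding $\epsilon\lambda$ to the weights of $d$. For each $p\ne0$ and all small $\epsilon>0$, we have
\begin{equation}\label{eq:pert}
d_\epsilon(p)=d(p)+\epsilon\,\xi(p^w),\qquad |d_\epsilon|=|d|+\epsilon|\xi| .
\end{equation}
Hence $F(d_\epsilon)-c$ has the sign of $h(\xi)$. If $\sigma'$ is adapted to $d$ and $\xi$ is also a direction of $\sigma'^w$, then \eqref{eq:adapt} and \eqref{eq:pert} show that $d_\epsilon\in E_{\sigma'}$ for small $\epsilon$. Note also that $\deg_{\sigma,v}f-c|v|$ is a convex function of $v$. So Theorem \ref{thm:red} has the following consequence.

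\begin{cor}\label{cor:loc}
$d$ is a minimizer of $f$ if and only if $h\ge0$ on all directions. It is the only minimizer up to a scalar if and only if $h>0$ on all directions other than $0$. Both conditions depend only on $d$ and $f^w$.
\end{cor}

The theorem will be deduced from its local version.

\begin{lem}\label{lem:local}
If $h(\xi)<0$ and $h(\xi')\le0$, then there is a sequence $\xi=\xi_0,\dots,\xi_m=\xi'$ in which any two consecutive terms are directions of a common system, and all terms but the last are negative.
\end{lem}

In this case, we say that $\xi$ is \emph{joined} to $\xi'$.

\subsection{Proof (I)}
We show that Lemma \ref{lem:local} implies Theorem \ref{thm:red} in the same number of variables.

For tame systems with $E_\sigma\cap E_{\sigma'}\ne\emptyset$, let $\tau(\sigma,\sigma')$ be the minimum of $F$ on this set. Let $S$ and $S'$ be the sets of exponents of $f$ and $\pi(\sigma')$ with respect to $\sigma$. By \eqref{eq:adapt},
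$$
\tau(\sigma,\sigma')=\min\Bigl\{\max_{a\in S}a\cdot v\Bigm| v\ge0,\ |v|=1,\ b\cdot v\le1\text{ for all }b\in S'\Bigr\}.
$$
For finite sets of exponents, write $S_1\preceq S_2$ if each element of $S_1$ is componentwise at most some element of $S_2$. By the lemmas of Dickson and Higman \cite{Higman}, every infinite sequence of pairs of such sets contains a pair which is $\preceq$ a later pair in both entries. The number $\tau$ is monotone in $(S,S')$. Hence its values form a well-ordered set. In particular, $F$ has a minimum, which is rational.

Fix $c$. On the tame systems $\sigma$ with $\tau(\sigma,\sigma)<c$, consider the equivalence relation generated by $\tau(\sigma,\sigma')<c$. Let $\mathcal C$ be a class, and $U=\bigcup_{\sigma\in\mathcal C}E_\sigma$.

\begin{claim}
Let $d_0,d_1\in E_\rho$ satisfy $F(d_0),F(d_1)\le c$. If $d_0\in U$, then $d_1\in U$.
\end{claim}

Let $d_s=\deg_{\rho,w(s)}$, $0\le s\le1$, be the linear interpolation. Then $F(d_s)\le c$ by convexity.

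The set $J=\{s\mid d_s\in U\}$ is closed. Indeed, fix $s_0$. The exponents $b$ with $b\cdot w(s_0)>|w(s_0)|$ have only finitely many minimal elements. So they all satisfy $b\cdot w(s)>|w(s)|$ for $s$ near $s_0$. By \eqref{eq:adapt}, every system adapted to such a $d_s$ is adapted to $d_{s_0}$.

Suppose that $s_0=\max J<1$, and take $\sigma\in\mathcal C$ adapted to $d_{s_0}$. If $F(d_{s_0})<c$, then $\rho\in\mathcal C$, a contradiction. So $F(d_{s_0})=c$, and we consider directions at $d_{s_0}$. Since $\tau(\sigma,\sigma)<c$, the initial forms of $\sigma$ have a negative direction $\xi$. The direction $\xi'=\deg_{\rho,w(1)-w(0)}$ has $h(\xi')\le0$. Join $\xi$ to $\xi'$. The homogeneous systems used are tame by Lemma \ref{lem:adapt}. By \eqref{eq:pert} and the remarks after it, they all lie in $\mathcal C$, and the last one is adapted to $d_s$ for $s$ slightly larger than $s_0$. This contradiction proves the claim.

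Now let $F(d)\le F(d')$. Some chain from $d$ to $d'$ exists, because each affine or elementary automorphism preserves a degree in $E_{(x_1,x_2,x_3)}$, and likewise in two variables. We may choose each intermediate term so that $F$ equals the corresponding $\tau$ there. Hence there is a chain for which the largest value $c_0$ of $F$ is as small as possible. If $F(d)=c_0$, we are done. Otherwise, apply the claim along this chain, with $c=c_0$ and the class of a system adapted to $d$. We get $d'\in U$. So there is a chain from $d$ to $d'$ with $F<c_0$ at all terms but the last. The minimality of $c_0$ forces $F(d')=c_0$, and the theorem follows.

\subsection{Proof (II)}
We prove Lemma \ref{lem:local}. The existence of a negative direction implies $c>0$. We order the weights decreasingly. Note that $0$ is a direction of every homogeneous system.

In two variables with positive weights, two coprime nonconstant homogeneous polynomials have a nonzero Jacobian. Therefore:
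\begin{equation}\label{eq:coprime}
\text{the sum of their degrees is at least the sum of the two weights.}
\end{equation}

\medskip\noindent\emph{Two variables.}
If $w_2=0$, then all homogeneous systems have the same directions. Otherwise, each nonzero direction is $-\ord_t$ for a homogeneous coordinate $t$, and $h(-\ord_t)=c-\ord_tg$. Since $g$ has degree $c|w|$, \eqref{eq:coprime} excludes $\ord_tg>c$ and $\ord_{t'}g\ge c$ for non-proportional $t,t'$. Hence $\xi'$ is $0$ or $\xi$. This proves the lemma, and so Theorem \ref{thm:red}, in two variables.

From now on, $(x,y,z)$ has weights $w_1\ge w_2\ge w_3$.

\medskip\noindent\emph{Case 1: $w_2=0$.}
Here $g=x^cb(y,z)$. Normalized by $\xi(x)=0$, the nonzero directions are the tame degrees of $k[y,z]$, and $h(\xi)=\xi(b)-c|\xi|$. Apply Theorem \ref{thm:red} to $b$.

\medskip\noindent\emph{Case 2: $w_1=w_2$.}
Assume first that $w_3>0$. Recall that two filtrations of a finite-dimensional vector space are split by a common basis. If $w_1/w_3$ is $1$ or is not an integer, it follows that $\xi$ and $\xi'$ are directions of a common system.

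Let $w_1=lw_3$ with an integer $l\ge2$. Put $Z=z^l$ and $V=kx+ky+kZ$, and write $g=z^jG(x,y,Z)$. Every complete flag of $V$ is split by a basis containing $Z$. Hence directions correspond to real filtrations of $V$, that is, to weighted degrees $\nu$ on $k[x,y,Z]$ attached to bases of $V$. In these terms,
$$
h=\nu(G)+\Bigl(\frac jl+c\Bigl(1-\frac1l\Bigr)\Bigr)\nu(Z)-c|\nu| .
$$
Take a basis splitting the filtrations of $\xi$ and $\xi'$, and interpolate the weights linearly. Then $h$ is convex on this segment, so it is negative except possibly at $\xi'$. Cut the segment into finitely many pieces, each compatible with one complete flag. The ends of each piece are directions of a common system.

Now assume that $w_3=0$, and put $V=k[z]x+k[z]y$. A homogeneous system consists of a $k[z]$-basis of $V$ and a linear polynomial in $z$. After a small change of $\xi$ within its system, we may assume that $\xi(z)>0$. Directions with value $1$ at $z$ are points of the Bruhat--Tits tree of $V\otimes k(z)$ for the valuation $-\deg_z$. Every edge of this tree lies in the apartment of a $k[z]$-basis of $V$ \cite[II.1.6]{Serre}, so all points of the tree are directions.

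Let $(x',y')$ be any $k(z)$-basis, and write $g=\sum_ig_ix'^iy'^{2c-i}$. In its apartment, $h$ equals
$$
\max_i\bigl(\deg_zg_i+(i-c)(\lambda_1-\lambda_2)\bigr)
$$
up to a constant. Thus $h$ is convex on geodesics. If $\xi'(z)>0$, cut the geodesic from $\xi$ to $\xi'$ at the vertices. Otherwise $\xi'=0$, or $\xi'=-\ord_{x'}$ for a member $x'$ of a $k[z]$-basis with $\ord_{x'}g\ge c$. In the latter case, $h$ does not increase along the ray from $\xi$ to the end determined by $x'$. This ray eventually lies in the apartment of that $k[z]$-basis, so $\xi$ is joined to $\xi'$.

\medskip\noindent\emph{Case 3: $w_1>w_2>0$.}
Put $B=k[y,z]$, $W=w_2+w_3$ and $N=\deg_xg$, and let $B_{w_1}$ be the part of $B$ of degree $w_1$. Up to order and scalars, the homogeneous systems are the $(x-p,t,t')$, where $p\in B_{w_1}$ and $(t,t')$ is a homogeneous system of $B$. We may assume that
$$
(\alpha)\quad w_1\ge W\qquad\text{or}\qquad(\beta)\quad B_{w_1}=0 .
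$$
Indeed, if both fail, then $w_1=lw_3$ and $(l-1)w_3<w_2<lw_3$ for an integer $l$. The homogeneous systems then consist of $y$ and a homogeneous system of $k[x,z]$. Exchanging the names of $x$ and $y$, and giving up the order of the weights, we obtain $(\beta)$. Under $(\alpha)$ we have $N\le2c$, because $Nw_1\le c|w|$.

The nonzero directions are $\deg_x$, the $-\ord_{x-p}$, and the directions $\xi(t,p,r)$ defined as follows. On $B$, the function $\xi(t,p,r)$ equals $\nu_t=-\ord_t$, where $t$ is a homogeneous coordinate of $B$. If $w_3=0$, there is instead the single choice $\nu_t=\deg_z$. In either case $x-p$ has weight $r$.

We have $\xi(t,p,r)=\xi(t,p',r)$ whenever $\nu_t(p-p')\le r$. For fixed $t$ and $p$, all the $\xi(t,p,r)$ and $-\ord_{x-p}$ are directions of one system. The function $\deg_x$ is a direction of every homogeneous system.

The number $h(t,p,r):=h(\xi(t,p,r))$ is convex in $r$. Let $p\ne p'$, so that $(\alpha)$ holds, and put $s=\nu_t(p-p')$. The left derivative of $h(t,p,\cdot)$ at $s$ is $n_p-c$. Here $n_p$ is the number of roots of $g\in B[x]$ in the open disc of radius $s$ about $p$, for an extension of $\nu_t$ to a splitting field. The discs about $p$ and $p'$ are disjoint, so
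\begin{equation}\label{eq:slopes}
n_p+n_{p'}\le N\le2c .
\end{equation}
This has two consequences.

(a) \emph{The lemma holds for $\xi=\xi(t,p,r)$ and $\xi'=\xi(t,p',r')$.} If $p=p'$ or $s\le\max(r,r')$, they have a common system. Otherwise $h(t,p,s)<0$, for if not, convexity would give $n_p>c$ and $n_{p'}\ge c$. So we pass through $\xi(t,p,s)=\xi(t,p',s)$.

(b) \emph{Let $\ord_{x-p'}g\ge c$.} If $p=p'$ or $s\le r$, then $\xi(t,p,r)$ and $-\ord_{x-p'}$ have a common system. Otherwise $n_p\le c$ by \eqref{eq:slopes}, and so $h(t,p,s)\le h(t,p,r)$. The inequality is strict if $\ord_{x-p'}g>c$. Moreover, $\xi(t,p,s)$ has a system in common with both directions.

If $N<c$, then $\deg_x$ is negative, and we pass through it. If some $x-p$ has multiplicity greater than $c$ in $g$, then no other one has multiplicity at least $c$. In this case we pass through $-\ord_{x-p}$ by (b). So assume that $N\ge c$, and that every $x-p$ has multiplicity at most $c$. Then $\xi=\xi(t,p,r)$. By (a) and (b), it remains to exclude $\xi'=\xi(t',p',r')$ with $t'$ not proportional to $t$. In particular, we may assume that $w_3>0$.

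Let $u$ and $u'$ be the weights of $t$ and $t'$. For homogeneous $q\ne0$, put
$$
\delta(q)=\deg_wq+u\,\xi(q)+u'\xi'(q).
$$
Put also $R=w_1+ur+u'r'$ and $v=u+u'-W$. Then $v\ge0$ by \eqref{eq:coprime}, and
$$
u\,h(\xi)+u'h(\xi')=\delta(g)-c(R-v).
$$
We obtain a contradiction by proving that $\delta(g)\ge c(R-v)$.

The function $\delta$ is additive on products. It is nonnegative on $B$, since $t$ and $t'$ are coprime. If $q$ has degree $m$ in $x$ and leading coefficient $l$, then
\begin{equation}\label{eq:lead}
\delta(q)\ge\delta(l)+mR .
\end{equation}
If $R\ge0$, this gives $\delta(g)\ge NR\ge cR$. So let $R<0$. Under $(\beta)$ we have $p=p'=0$, and the lowest term of $g$ in $x$ gives $\delta(g)\ge(\ord_xg)R\ge cR$. So assume $(\alpha)$.

For an irreducible homogeneous $q\notin B$, put $\mu(q)=\delta(q)/\deg_xq$. Let $q$ and $q'$ be two non-proportional such elements, of degrees $m$ and $m'$ in $x$. Their resultant is a nonzero homogeneous element of $B$, and is unchanged by translations of $x$. It has degree $m'$ in the coefficients of $q$ and degree $m$ in those of $q'$, and is isobaric of weight $mm'$. Expanding in powers of $x-p$, we get
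$$
\xi(\operatorname{Res}(q,q'))\le m'\xi(q)+m\,\xi(q')-mm'r .
$$
Similar inequalities hold for $\xi'$ and $\deg_w$. The discriminant of $q$ has degree $2m-2$ and weight $m(m-1)$, and is treated in the same way. Since $\delta\ge0$ on $B$, we conclude that
\begin{equation}\label{eq:res}
\mu(q)+\mu(q')\ge R,\qquad\text{and}\qquad\mu(q)\ge R/2\ \text{ if }m\ge2 .
\end{equation}

Suppose that $g$ has a factor $q=x-p''$ with $\delta(q)<R/2$. Let $i\le c$ be its multiplicity. We have $R-\delta(q)\le0$ by \eqref{eq:lead}, so \eqref{eq:res} and $N\le2c$ give
$$
\delta(g)\ge i\,\delta(q)+(2c-i)(R-\delta(q))=cR+(c-i)(R-2\delta(q))\ge cR .
$$

If there is no such factor, put $\eta=(R-v)/|w|<0$. It suffices to show that $\delta(q)\ge\eta\deg_wq$ for each irreducible factor $q$ of $g$. This is clear for $q\in B$. It also holds when $\mu(q)\ge R/2$, since $(\alpha)$ gives $R/2\ge\eta w_1$. By \eqref{eq:res}, the remaining factors have the form $q=lx-l'$, where $l,l'\in B$ are coprime and $l$ is nonconstant.

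Put $L=\deg_wl$ and $M=\deg_wq=w_1+L$. The element $lp-l'$ is nonzero of degree $M$. Hence $\xi(q)\ge-\ord_t(lp-l')\ge-M/u$, and $\xi(q)\ge0$ if $t$ divides $l$. The same holds for $\xi'$ and $t'$. Therefore $\delta(q)\ge-M$, and $\delta(q)\ge0$ if $t$ or $t'$ divides $l$.

If neither divides $l$, then $\delta(l)=L$. By \eqref{eq:coprime} we have $L+u\ge W$ and $L+u'\ge W$, so $2L+v\ge W$. Thus \eqref{eq:lead} yields
$$
\delta(q)\ge L+R\ge\eta|w|+|w|-M .
$$
If $M<|w|$, add $M/|w|$ times this inequality to $1-M/|w|$ times $\delta(q)\ge-M$. The result is $\delta(q)\ge\eta M$. If $M\ge|w|$, then $\delta(q)\ge R\ge\eta|w|\ge\eta M$. This completes the proof of Lemma \ref{lem:local} and of Theorem \ref{thm:red}.

\section{Structure of coordinates}\label{s:coord}

We use the following standard facts on a locally nilpotent derivation $D\ne0$ of $A$ (see \cite{Fr}). Its kernel has transcendence degree two, is algebraically closed in $A$, and contains all factors of its nonzero elements. If $p$ divides $D(p)$, then $D(p)=0$. In two variables over a field of characteristic zero, the kernel is generated by a coordinate, by Rentschler's theorem.

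For any real weights $w$, the highest homogeneous part $D^w$ of $D$ is a nonzero locally nilpotent derivation. It kills the initial forms of all elements of $\ker D$. Also, an initial form of an initial form of $f$ is an initial form of $f$. These facts give the following result of Hadas and Makar-Limanov \cite{HM}:
\begin{equation}\label{eq:HM}
\text{no initial form of a coordinate is a monomial involving all three variables.}
\end{equation}

\begin{lem}\label{lem:two}
Let $(x,y,z)$ be a system, and $f\in k[y,z]\setminus k$. If a locally nilpotent $D$ kills $f$ but not both $y$ and $z$, then $f$ is a polynomial in a coordinate of $k[y,z]$, which $D$ also kills. If $f$ is a coordinate of $A$, then it is a coordinate of $k[y,z]$.
\end{lem}
\begin{proof}
For $w=(1,0,0)$, the derivation $D^w$ has some degree $l\ge0$. So $x$ divides $D^w(x)$, and $D^w(x)=0$. Hence $D^w=x^lD_0$ for a nonzero locally nilpotent derivation $D_0$ of $k[y,z]$ killing $f$. Rentschler's theorem gives the first assertion. If $(f,u,v)$ is a system, then $\partial/\partial u$ or $\partial/\partial v$ serves as $D$. The resulting polynomial in one coordinate is linear, because $f$ has no critical point.
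\end{proof}

It follows that a coordinate $f$ is tame if and only if the minimum of $F_f$ is zero.

\begin{lem}\label{lem:period}
For $a,b,l\ge1$, $n\ge2$ and $\alpha,\beta\in k^\times$, the polynomial $g=\alpha(x^az^b-\beta y^n)^l$ is not an initial form of a coordinate.
\end{lem}
\begin{proof}
Suppose that $g=f^w$ for a coordinate $f$. We may take $w$ integral. All data are defined over a finitely generated field, so we may assume that $k=\C$ and $g=(x^az^b+y^n)^l$. Put
$$
f_t=t^{\deg_wf}f(t^{-w_1}x,t^{-w_2}y,t^{-w_3}z).
$$
This is a polynomial in $t$ with $f_0=g$. The surface $S_t=\{f_t=1\}$ is isomorphic to $\C^2$ for $t\ne0$.

Let $(r,s)$ run over the real arc $r^{a+b}+s^n=1$ with $r,s\ge0$. For an $n$-th root of unity $\zeta$, the points
$$
(x,y,z)=(re^{-ib\vartheta},\ \zeta s,\ re^{ia\vartheta}),\qquad 0\le\vartheta\le2\pi,
$$
form a disc $Z_\zeta$ in $S_0$. Its boundary does not depend on $\zeta$. So $Z=Z_\zeta-Z_1$ is a cycle, where we now fix $\zeta\ne1$. The form $\omega=x^{a-1}yz^{b-1}dx\wedge dz$ restricts on $Z_\zeta$ to $i(a+b)\zeta sr^{a+b-1}dr\wedge d\vartheta$. Hence $\int_Z\omega\ne0$.

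Since $g$ has no critical point on $S_0$, the compact cycle $Z$ deforms smoothly to cycles $Z(t)\subset S_t$ for small $t$. For $t\ne0$, the holomorphic $2$-form $\omega$ is closed on $S_t\cong\C^2$, so $\int_{Z(t)}\omega=0$. This contradicts continuity at $t=0$.
\end{proof}

\begin{lem}\label{lem:edge}
Let $g$ be an initial form of a coordinate, involving all three variables. Assume that the exponents of $g$ lie on a line whose direction vector has both a positive and a negative entry. Then, up to a scalar and a permutation of the variables, one of the following holds for some $\beta\in k^\times$.

\noindent{\rm(a)} $g$ is a monomial in $x-\beta m$, $y$ and $z$, where $m$ is a nonconstant monomial in $y,z$, and $x-\beta m$ divides $g$.

\noindent{\rm(b)} $g=z^j(xz^b-\beta y^n)^l$ with $j,b,l\ge1$ and $n\ge2$.
\end{lem}
\begin{proof}
Over $\bar k$, the polynomial $g$ is the product of a monomial $m_0$ and binomials $m_1-\beta_im_2$, where $m_1$ and $m_2$ are coprime nonconstant monomials. All these factors lie in the kernel $K$ of a nonzero locally nilpotent derivation. By \eqref{eq:HM}, at least one binomial occurs. If $K$ contained $m_1$ or $m_2$, it would contain both, and hence all three variables. So it contains neither. Thus only one binomial $\Gamma=m_1-\beta m_2$ occurs, possibly repeated, and $\beta\in k$.

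If $m_1$ or $m_2$ is a variable, then this variable does not divide $m_0$, and we get (a). Otherwise, we may assume that $m_2=y^n$ with $n\ge2$, and $m_1=x^az^b$. Then $y\nmid m_0$. We have $m_0\ne1$ by Lemma \ref{lem:period}, say $z\mid m_0$. Since $m_1\notin K$, it follows that $a\ge1$ and $x\nmid m_0$. By Rentschler's theorem, $\Gamma$ is a polynomial in a coordinate of $\bar k(z)[x,y]$. Being square-free, it is nonsingular at $x=y=0$. Hence $a=1$. As $m_1$ is not a variable, we get (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}]
Let $c>0$ be the minimum of $F_f$. Suppose that there are two non-proportional minimizers. By Theorem \ref{thm:red}, some $E_\sigma$ contains a segment of minimizers with non-proportional ends. Let $w$ be the weights at its midpoint, and $g=f^w$. For each exponent $a$ of $g$, the linear function $v\mapsto a\cdot v-c|v|$ is nonpositive on the segment and vanishes at $w$. So it vanishes on the segment. Thus the exponents of $g$ lie on a line through $(c,c,c)$ orthogonal to the segment.

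Assume that $w>0$. Since $h\ge0$, the Newton polytope of $g$ contains $(c,c,c)$ in every homogeneous system. We apply Lemma \ref{lem:edge}. In case (a), $g$ is a monomial in another homogeneous system, contrary to \eqref{eq:HM}. In case (b), the exponent of $z$ exceeds that of $x$ in every term, so $(c,c,c)$ is not in the polytope.

Assume instead that $w_3=0$, say. Then $g=p(z)x^cy^c$, and $h(\deg_z)\ge0$ gives $\deg p\ge c$. This contradicts \eqref{eq:HM} again. We have proved uniqueness. An element of $H(f)$ preserves $F_f$ and $|\cdot|$, and so preserves $d_f$.

Now let $d_f$ have weights $w$ with $w_3=0$, and put $g=f^w$. Suppose that $w_2=0$ as well. Then $g=x^cb(y,z)$ is killed by a nonzero locally nilpotent derivation, which also kills $x$ and $b$. By Lemma \ref{lem:two}, we may assume that $b\in k[y]$. Then $\deg_z$ is a negative direction, a contradiction. Hence $w_1,w_2>0$.

In each homogeneous system, $h\ge0$ implies that the Newton polytope of $g$ contains a point $(c,c,s)$ with $s\ge c$. For the largest such $s$, the minimum of $h$ over the directions of this system with $\lambda_3=1$ is $s-c$. These numbers $s$ have bounded denominators, since $c$ is rational and the exponents of $x$ and $y$ in $g$ are bounded. So we may choose the system and $\lambda$, with $\lambda_3=1$, to make $h$ as small as possible.

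The Newton polytope of $g^\lambda$ contains $(c,c,s)$, and lies on a line orthogonal to $w$ and $\lambda$. The first two entries of its direction vector are nonzero and have opposite signs. We apply Lemma \ref{lem:edge} to $g^\lambda$.

In case (a), the variable that is replaced is $x$ or $y$, and the new system is homogeneous for both $w$ and $\lambda$. Our direction minimizes $h$ in this system too. So the monomial $g^\lambda$ has exponent $(c,c,s)$ there, contrary to \eqref{eq:HM}.

Thus (b) holds. In (b), one variable has a larger exponent than a second one throughout the polytope. As $s\ge c$, the first variable must be our $z$. After possibly exchanging $x$ and $y$, the form $g^\lambda$ is a scalar multiple of $z^j(xz^b-\beta y^n)^l$. Hence $w$ is proportional to $(n,1,0)$, and the coefficient of $x^iy^{n(l-i)}$ in $g$ has degree $j+bi$.
\end{proof}

The next lemma identifies $d_f$ in the cases needed later. Given a system $(x,y,z)$, let
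\begin{equation}\label{eq:Gamma}
w=(n,1,0),\qquad\Gamma=a(z)x+b(z)y^n,\qquad n\ge2,\quad a\notin k,\quad\gcd(a,b)=1 .
\end{equation}
Let $\Omega(\Gamma)$ be the set of coordinates $u$ such that $u^w=r(z)\Gamma^l$ for some $r\in k[z]$ and $l\ge1$.

\begin{lem}\label{lem:gate}
{\rm(i)} If $(x,y,z)$ is tame, then every $u\in\Omega(\Gamma)$ is wild, and $d_u=\deg_w$ up to a scalar.

\noindent{\rm(ii)} If one member of a system lies in $\Omega(\Gamma)$, then all its members lie in $\Omega(\Gamma)\cup k[z]$.

\noindent{\rm(iii)} Let $(u,v,z)$ be a system which is not tame with respect to $(x,y,z)$. After a tame change of $(x,y)$ over $k[z]$, we have $u\in\Omega(\Gamma)$ for some data \eqref{eq:Gamma}.
\end{lem}
\begin{proof}
(i) Here $c=nl/(n+1)$. Up to scalars and a translation of $z$, a homogeneous system has the form $(x-p(z)y^n,y,z)$. We have $b+ap\ne0$. So in such a system, $u^w$ has exponents $(l,0,i)$ with $i\ge l$, and $(0,nl,i')$. Their average with coefficients $n/(n+1)$ and $1/(n+1)$ is $(c,c,s)$ with $s\ge c$. Hence $h\ge0$. By Corollary \ref{cor:loc}, $\deg_w$ is a minimizer, and the minimum $c$ is positive.

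(ii) Let $(u,u',u'')$ be a system with $u^w=r(z)\Gamma^l$ and $l\ge1$. We first show that $r\notin k$. Over $\bar k$, we may assume that $a$ vanishes at $z=0$, say to order $i$. If $r$ were constant, then the initial form of $u^w$ for the weights $(i,0,-1)$ would contradict Lemma \ref{lem:period}.

Let $D=\partial/\partial u''$. Then $D^w$ kills $u^w$, and hence kills $z$ and $\Gamma$. It also kills $u'^w$, which is therefore algebraic over $k(z,\Gamma)$. Since $k(z)[\Gamma,y]=k(z)[x,y]$ and $u'^w$ is homogeneous, we get $u'^w=r'(z)\Gamma^{l'}$. Here $r'\in k[z]$ by Gauss's lemma. If $l'=0$, then $u'\in k[z]$. The same argument applies to $u''$.

(iii) The element $u$ is not a tame coordinate of $k[z][x,y]$ over $k[z]$, since otherwise $(u,v)$ would be tame over $k[z]$. Choose $(x,y)$ so that $\deg_xu+\deg_yu$ is minimal. This sum exceeds $1$. We apply \cite[Chapter 2, \S\S1--2]{K} to the principal ideal domain $k[z]$. After possibly exchanging $x$ and $y$, it gives $u^{(n,1,0)}=\alpha(x-\beta y^n)^l$, with $n\ge2$, $l\ge1$, $\alpha,\beta\in k(z)^\times$ and $\beta\notin k[z]$. Clearing the denominator of $\beta$, we obtain $\Gamma$.
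\end{proof}

\section{Tame intersection theorem}\label{s:main}

In this section, $f$ is a wild coordinate.

\begin{lem}\label{lem:tri}
Suppose that a nonzero derivation, triangular in a tame system $(x,y,z)$, kills $f$. Then $f\in k[z,q]$ for some $q=a(z)x+b(y,z)$ with $a\ne0$. Moreover, $q$ can be chosen so that the triangular derivations killing $f$ are exactly the $p(z)D$ with $p\in k[z]$, where $D$ is as in Theorem \ref{thm:main}.
\end{lem}
\begin{proof}
Let $\delta\ne0$ be triangular with $\delta(f)=0$. If $\delta(z)\ne0$, then $\delta$ becomes a multiple of $\partial/\partial z$ after a triangular change of system. If $\delta(z)=\delta(y)=0$, then $f\in k[y,z]$. In both cases $f$ would be tame by Lemma \ref{lem:two}. Hence $\delta(z)=0\ne\delta(y)$.

Write $\delta=p(z)D$, where $a$ and $\partial b/\partial y$ have no common factor. Then $q$ is nonconstant modulo every prime of $k[z]$, so $\ker D=k(z)[q]\cap A=k[z,q]$. Any other triangular $\delta'\ne0$ killing $f$ kills $z$ too. Since $f\notin k[z]$, it kills $q$. Thus $\delta'=(\delta'(y)/a)D$, and $a$ divides $\delta'(y)$ by coprimality.
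\end{proof}

We use the following observation twice.

\medskip\noindent$(*)$ \emph{Suppose that, in a tame system, $f$ has degree $N\ge1$ in $z$ with a constant leading coefficient. Then $\partial f/\partial x$ and $\partial f/\partial y$ do not both vanish identically on the $z$-axis.}
\medskip

Indeed, otherwise $f(0,0,z)$ has no critical point, so $N=1$ and $f$ is tame.

\begin{prop}\label{prop:finite}
Every finite subgroup $G$ of $H(f)$ is isomorphic to a subgroup of $k^\times$.
\end{prop}
\begin{proof}
The group $G$ preserves $d_f$. If $d_f$ has weights $(n,1,0)$, then $G$ is triangular, and so preserves a tame degree with $w_1\gg w_2\gg w_3>0$. By Lemma \ref{lem:lin}, $G$ is linear in some tame system in either case. The linear part of $f$ is nonzero and invariant. We may therefore assume that this linear part is $z$, and that $G$ preserves $kx+ky$.

Let $l(x,y)$ be the leading coefficient of $f$ in $z$. It is invariant. By Lemma \ref{lem:two}, applied to the initial form $lz^{\deg_zf}$, it is constant or is a polynomial in a coordinate of $k[x,y]$. By Jung's theorem, its highest homogeneous part is then a scalar multiple of a power of a linear form.

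Suppose that $G$ preserves no line in $kx+ky$. Then $l$ is constant. Also, $G$ fixes no nonzero element of $\bar kx+\bar ky$, so $\partial f/\partial x$ and $\partial f/\partial y$ vanish on the $z$-axis. This contradicts $(*)$. Hence we may assume that $G$ is diagonal, and it suffices to show that $G$ is cyclic.

If not, then $G$ contains $G'=\mu_p(k)\times\mu_p(k)$ of order $p^2$ for a prime $p$. This group acts on $A'=A\otimes_{k[f]}k(f)$, a polynomial ring in two variables over $k(f)$. By the standard consequence of Jung's theorem recalled in \cite[\S1]{LP}, the action is linear in some system $(u,v)$ of $A'$. We may take it to be diagonal.

For $\phi\in G'\setminus\{1\}$, the ideal generated by all $\phi(q)-q$ is $(u)$, $(v)$ or $(u,v)$. For generators of the two factors of $G'$, it is $(x)$ and $(y)$, respectively. Hence $A'=k(f)[x,y]$. It follows that $f=lz+l'$ with $l'\in k[x,y]$, and that $l$ divides $f-l'$ in $k(f)[x,y]$. Since $f,x,y$ are algebraically independent, $l$ is constant. So $f$ is tame, a contradiction.
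\end{proof}

\begin{prop}\label{prop:pos}
If all weights of $d_f$ are positive, then $H(f)$ is finite.
\end{prop}
\begin{proof}
By Theorem \ref{thm:can} and Lemma \ref{lem:adapt}, $H(f)$ consists of all automorphisms preserving $d_f$ and $f$. It is therefore the group of $k$-points of a linear algebraic group. Suppose that it is infinite. Take a nonzero Jordan component of a nonzero element of the Lie algebra. This is a derivation $\delta$ which kills $f$, does not increase $d_f$, and is locally nilpotent or semisimple. We apply Lemma \ref{lem:lin}.

If $\delta$ is locally nilpotent, then it is triangular in a tame system. By Lemma \ref{lem:tri}, $H(f)$ contains $\exp(p(z)\delta)$ for all $p\in k[z]$. These automorphisms have unbounded degrees, so they do not all preserve $d_f$.

If $\delta$ is semisimple, then it is linear in a tame system. We may assume that $z$ is the linear part of $f$, that $\delta(z)=0$, and that $\delta$ preserves $kx+ky$. If $\delta$ is singular on this plane, then $f$ is a polynomial in two members of a tame system, contrary to Lemma \ref{lem:two}. Otherwise, diagonalize $\delta$ on $\bar kx+\bar ky$. Each monomial of $f$ is then a power of $z$ or is divisible by $xy$. By \eqref{eq:HM}, the leading coefficient of $f$ in $z$ is constant. This contradicts $(*)$.
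\end{proof}

\begin{prop}\label{prop:zero}
Assume that $d_f$ has weights $(n,1,0)$ in a tame system $(x,y,z)$, and that $H(f)$ is infinite. Then $f\in k[z,q]$ with $q=a(z)x+b(y,z)$ in this system, and $H(f)$ is as in Theorem \ref{thm:main} {\rm(iii)}. Moreover, in some such system, $f\in\Omega(\Gamma)$ for some $\Gamma$.
\end{prop}
\begin{proof}
Each $\phi\in H(f)$ preserves $d_f$, and so is triangular:
$$
\phi(x)=\alpha x+P(y,z),\qquad\phi(y)=\beta y+Q(z),\qquad\phi(z)=\gamma z+\gamma_0 .
$$
The triple $(\alpha,\beta,\gamma)$ is the same in all adapted systems with weights $(n,1,0)$. To compute it, take the system of Theorem \ref{thm:can}. Then $g=f^w$ is fixed by the graded automorphism
$$
x\mapsto\alpha x+p(z)y^n,\qquad y\mapsto\beta y,\qquad z\mapsto\gamma z+\gamma_0,
$$
where $p(z)$ is the coefficient of $y^n$ in $P$. The coefficient of $x^{l-1}y^n$ shows that $p=0$, because $\deg g_{l-1}<\deg g_l$. The coefficients of $x^l$ and $y^{nl}$ now give
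$$
\alpha^l\gamma^{j+bl}=\beta^{nl}\gamma^j=1 .
$$
A triangular automorphism fixing a coordinate has one of $\alpha,\beta,\gamma$ equal to $1$ \cite[Chapter 4, \S4]{K}. Since $j\ge1$, only finitely many triples are possible.

Hence the normal subgroup $U$ of unipotent elements has finite index in $H(f)$, and is nontrivial. Its elements are exponentials of triangular derivations killing $f$. By Lemma \ref{lem:tri}, we get $f\in k[z,q]$ and $U=\{\exp(p(z)D)\mid p\in k[z]\}$. As $U$ is a $\mathbf Q$-vector space, $H^2(H(f)/U,U)=0$. So $H(f)=U\rtimes C$ for a finite group $C$, to which Proposition \ref{prop:finite} applies.

Finally, $f^w$ is a power of $q^w$ times an element of $k[z]$. In the system of Theorem \ref{thm:can}, this forces $q^w=a(z)x+b_n(z)y^n$ with $\deg a>\deg b_n\ge0$. Dividing $q^w$ by $\gcd(a,b_n)$, we obtain $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
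If $f\in k[z,a(z)x+b(y,z)]$, then the triangular derivation $D\ne0$ kills $f$, and $H(f)$ is infinite. The converse and (iii) follow from Theorem \ref{thm:can} and Propositions \ref{prop:pos} and \ref{prop:zero}. The first part of (ii) is Proposition \ref{prop:finite}. The second part follows from Theorem \ref{thm:nagata}, proved below, with $\theta=z^3+z$, for which $e=1$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Coordinates of Nagata type}

\begin{proof}[Proof of Theorem \ref{thm:nagata}]
Put $t=x_3^m$, $q=x_1t+\theta(x_2)$ and $Y=x_2+qt$. Then
$$
q=ft+\theta(Y),\qquad x_2=Y-qt,
$$
and $(f,Y,x_3)$ is a system. Indeed, it is obtained from a Nagata type automorphism over $k[x_3]$ by the base change $x_3\mapsto t$. For $w=(n,1,0)$ and $\Gamma=tx_1+u_nx_2^n$, we have $Y^w=t\Gamma$ and $f^w=-u_nt^{n-1}\Gamma^n$. By Lemma \ref{lem:gate} (i), $f$ is wild and $d_f=\deg_w$.

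Let $\phi\in H(f)$. It preserves $\deg_w$, so it is triangular. The leading coefficient of $f$ in $x_1$ is a scalar multiple of $t^{2n-1}$. Hence $\phi(x_3)=\gamma x_3$ for some $\gamma\in k^\times$. Put $\zeta=\gamma^m$, and write $\phi(x_2)=\beta x_2+Q(x_3)$.

Since $\phi$ preserves $k[f,x_3]$, we have $\phi(Y)=\beta'Y+P$ with $\beta'\in k^\times$ and $P\in k[f,x_3]$. Here $P\in k[x_3]$, because $\deg_wY=n<n^2=\deg_wf$. Put $G=\theta(\beta'Y+P)-\zeta\theta(Y)$, an element of $k[Y,x_3]$. Then $\phi(q)=\zeta q+G$. Applying $\phi$ to $x_2=Y-qt$, we get
$$
\beta(Y-qt)+Q=\beta'Y+P-\zeta t(\zeta q+G).
$$
The elements $q,Y,x_3$ are algebraically independent. The coefficient of $q$ gives $\beta=\zeta^2$. Setting $x_3=0$ then gives $\beta'=\beta$. It follows that $G\in k[x_3]$.

Write $\phi(Y-\kappa)=\zeta^2(Y-\kappa)+P_1$ with $P_1\in k[x_3]$. As $u_{n-1}=0$, the coefficient of $(Y-\kappa)^{n-1}$ in $G$ is $nu_n\zeta^{2n-2}P_1$. Since $n\ge2$, we get $P_1=0$. The other coefficients give $u_i(\zeta^{2i}-\zeta)=0$ for $i\ge1$, that is, $\zeta^e=1$. Thus $\gamma\in\mu_{me}(k)$, and $\phi$ is given by
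$$
(f,\ Y-\kappa,\ x_3)\mapsto(f,\ \gamma^{2m}(Y-\kappa),\ \gamma x_3).
$$

Conversely, for $\gamma\in\mu_{me}(k)$ this formula defines an automorphism with $G=(1-\zeta)u_0$. It maps $x_2-\kappa$ to $\zeta^2(x_2-\kappa)-\zeta Gt$. So it is triangular, and lies in $H(f)$. For $m=1$, these are the automorphisms found by Kuroda.
\end{proof}

\subsection{Components of wild automorphisms}

\begin{proof}[Proof of Theorem \ref{thm:comp} {\rm(i)}]
Put $f_i=\phi(x_i)$. At least one $f_i$ is wild. Indeed, if $f_3$ is tame, then $f_1$ is wild by Lemma \ref{lem:gate} (iii) and (i); this is the theorem of \cite{UY}. So assume that $f_1$ is wild, and suppose that all $H(f_i)$ are infinite.

By Propositions \ref{prop:pos} and \ref{prop:zero}, we have $f_1\in\Omega(\Gamma)$ in some tame system $(x,y,z)$, where $\Gamma=a(z)x+b(z)y^n$. By Lemma \ref{lem:gate} (ii), each $f_i$ lies in $\Omega(\Gamma)\cup k[z]$.

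Let $f_i\in\Omega(\Gamma)$. Then $d_{f_i}=\deg_w$ by Lemma \ref{lem:gate} (i). So Proposition \ref{prop:zero} gives $f_i\in k[z,q_i]$ with $q_i=a_i(z)x+b_i(y,z)$. As $f_i^w$ is a power of $q_i^w$ times an element of $k[z]$, we have $q_i^w\in k[z]\Gamma$. Hence $a$ divides $a_i$.

Thus, modulo $a$, none of $f_1,f_2,f_3$ involves $x$. Since $a\notin k$, they cannot generate $A$, a contradiction.
\end{proof}

\subsection{Derivations of rank three}

We need two lemmas. The first is the statement of Conjecture 2 in \cite{K}.

\begin{lem}\label{lem:exp}
If $D\ne0$ is locally nilpotent and $\exp D$ is tame, then $D$ kills a tame coordinate.
\end{lem}
\begin{proof}
Suppose not, and take $f\in\ker D\setminus k$. By Lemma \ref{lem:two}, $d(f)>0$ for every tame degree $d$. Choose $x\in\{x_1,x_2,x_3\}$ and $N\ge1$ with $D^N(x)\ne0=D^{N+1}(x)$. Put
$$
f'=D^N(x)/N!,\qquad P_m=f^{mN}f'\in\ker D,\qquad v_m=(\exp f^mD)(x).
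$$

Consider the pairs of sets of exponents of $f$ and $f'$ in all tame systems. By Higman's lemma, there are finitely many tame systems such that every pair is $\succeq$ the pair of one of them. In each of these systems, $F_{P_m}=mNF_f+F_{f'}$ takes its minimum at a vertex of a polyhedral subdivision of the weight simplex which does not depend on $m$. Hence a single $d$ is a minimizer of $P_m$ for infinitely many $m$.

For large such $m$, the coordinate $v_m$ has the same initial form at $d$ as $P_m$. By Corollary \ref{cor:loc}, $d$ is a minimizer of $v_m$. The minimum is positive, so $v_m$ is wild and $d=d_{v_m}$. By Theorem \ref{thm:can} and Corollary \ref{cor:loc}, $d$ is then the only minimizer of $P_m$ up to a scalar. Therefore $\exp D$, which fixes $P_m$, preserves $d$.

If $d$ has weights $(n,1,0)$, then $\exp D$ is triangular, and so is $D$. If the weights are positive, then $D=\log(\exp D)$ does not increase $d$, and Lemma \ref{lem:lin} applies. In both cases $D$ is triangular in a tame system, and so kills a tame coordinate. This is a contradiction.
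\end{proof}

Call two systems equivalent if one is tame with respect to the other. Let $\mathcal G$ be the bipartite graph whose vertices are the equivalence classes $X$ and the algebras $k[u]$ for coordinates $u$. We join $X$ to $k[u]$ if $u$ is a member of a system in $X$. The group $\Aut(A/k)$ acts on $\mathcal G$.

\begin{lem}\label{lem:forest}
Let $X\ne X'$ be adjacent to $k[z]$. Then there are a system $(x,y,z)\in X$ and data \eqref{eq:Gamma} with the following property. For $u\notin k[z]$, we have $u\in\Omega(\Gamma)$ if $k[u]$ is connected to $X'$ in $\mathcal G\setminus\{k[z]\}$, and $u\notin\Omega(\Gamma)$ if it is connected to $X$ there. Moreover, $\mathcal G$ is a forest.
\end{lem}
\begin{proof}
By Lemma \ref{lem:gate} (iii), we can choose the data so that a system in $X'$ has a member in $\Omega(\Gamma)$. Call a system \emph{marked} if it has such a member. By Lemma \ref{lem:gate} (ii), two systems sharing a member outside $k[z]$ are both marked or both unmarked.

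Over a field, the tame group is generated by automorphisms which change only one member of a system. At most one member lies in $k[z]$. Hence marking is constant on each class, and on the classes in each component of $\mathcal G\setminus\{k[z]\}$. Now $X'$ is marked, while $X$ is not, because $y\notin\Omega(\Gamma)\cup k[z]$. This gives the stated property. It also shows that no cycle passes through $X$, $k[z]$ and $X'$ in succession.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp} {\rm(ii)}]
Put $\phi=\exp D$ and $f=\phi(p)$, and suppose that $H(f)$ is infinite. Let $X_0$ be the class of tame systems. Then $k[f]$ is adjacent to $\phi(X_0)$.

We show that $k[f]$ is connected to $X_0$. This is clear if $f$ is tame. Otherwise, by Theorem \ref{thm:main}, a nonzero locally nilpotent derivation kills both $f$ and a tame coordinate $z$, where $k[f]\ne k[z]$. By the lemma in the Conclusion of \cite{K}, such a derivation has rank one. That is, its kernel is $k[u,v]$ for some system $(u,v,s)$. By Lemma \ref{lem:two}, both $k[f]$ and $k[z]$ are adjacent to the class of $(u,v,s)$.

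So $\phi$ acts on the component of $X_0$, which is a tree, and does not invert an edge. If $\phi$ fixes a class, then it is tame with respect to the systems of that class. Then $D$ kills a coordinate by Lemma \ref{lem:exp}. If $\phi$ fixes $k[z]$, then $D$ preserves $k[z]$, and $D(z)\in k$. Either $D(z)=0$, or $D$ has a slice and hence has rank one \cite[Chapter 7, ``Plinth ideals (I)'']{K}. All these cases contradict the assumption on the rank.

Hence $\phi$ translates along a line of the tree. Take consecutive vertices $X,k[z],X'$ on this line in the direction of translation, and apply Lemma \ref{lem:forest}. For every $m\ge1$, the initial form of $\phi^m(z)$ lies in $k[z,\Gamma]$, while that of $\phi^{-m}(z)$ does not.

However, $\phi^m(z)=\sum_im^iD^i(z)/i!$ is a polynomial in $m$. For all but finitely many integers $m$, its initial form is the value at $m$ of a fixed polynomial with coefficients in $A$. That polynomial takes infinitely many values in the subspace $k[z,\Gamma]$, so all its values lie there. This is a contradiction.
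\end{proof}

\section*{Conclusion}

Theorem \ref{thm:comp} (i) is sharp. Over $\C$, only the first component of Nagata's automorphism is quasi-totally wild, and by Theorem \ref{thm:nagata} it is not totally wild. In the situation of Theorem \ref{thm:comp} (ii), the groups $H((\exp D)(x_i))$ are finite cyclic, but we have not determined for which $D$ they are trivial.

Theorem \ref{thm:red} holds for every polynomial, whereas Theorem \ref{thm:can} does not. For example, $xz-y^n$ with $n\ge2$ has a whole segment of minimizers. The group $H(f)$ always acts on the set of minimizers, and this set is connected by chains. This suggests an approach to the following problem, which we leave open.

\begin{problem}
Describe all polynomials $f\in A$ for which $H(f)$ preserves no tame degree.
\end{problem}

\end{document}
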